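\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
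\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ug}{\underline{\gamma}}

\begin{document}

\begin{abstract}
Let $\Gamma$ be any countable group and let $G=\Gamma\wr\Fin(\N)$. We will
classify the ergodic invariant random subgroups of $G$, and will express the
character of each of them as a Haar integral of explicit indecomposable
characters. For trivial $\Gamma$, these are theorems of Vershik and Thomas.
More generally, we will classify the ergodic invariant random positive definite
functions on $G$ and decompose their characters.
\end{abstract}

\title[Characters and invariant random subgroups of wreath products]
{Characters, invariant random subgroups and invariant random positive definite
functions of $\Gamma\wr\Fin(\N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{S:intro}

Fix a countable group $\Gamma$. For each countable set $E$, let $\Fin(E)$ be
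the group of finitely supported permutations of $E$ and let
\[
G_E=\Gamma\wr\Fin(E)=\Bigl(\bigoplus_{n\in E}\Gamma\Bigr)\rtimes\Fin(E).
\]
We will write $G=G_{\N}$. The indecomposable characters of $\Fin(\N)$ were found
by Thoma \cite{thoma} and its ergodic invariant random subgroups by Vershik
\cite{v}. Thomas \cite{th} corrected the statement of Vershik's theorem, and
proved that the character of each ergodic invariant random subgroup is a Haar
integral of Thoma characters. In this paper, we will strengthen these results in
two directions at once. The group $\Fin(\N)$ will be replaced by $G$, with no
hypothesis on $\Gamma$; and random subgroups will be replaced by arbitrary
random positive definite functions. We will list the ergodic objects, decide
when two entries of the list coincide, and decompose their characters.

The indecomposable characters of $G$ are known, by work of Boyer \cite{b} and
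Hirai-Hirai \cite{hh} for finite $\Gamma$ and of Dudko-Nessonov \cite{dn1} in
general. As far as we know, its invariant random subgroups have not been
classified for any $\Gamma\neq1$, and its invariant random positive definite
functions have not been classified even for $\Gamma=1$. In particular,
Atar-Levit \cite{al}, who recently classified the invariant random subgroups of
the finitary linear groups over finite fields, suggest the problem of doing the
same for the remaining infinite Weyl groups. This is settled by Corollary
\ref{C:weyl}.

We begin with the definitions and with the theorem of Thomas. Let $\PD(G)$ be
the compact convex set of functions $\phi:G\to\mathbb{C}$ such that $\phi(1)=1$
and $\sum_{i,j}z_i\bar z_j\phi(g_j^{-1}g_i)\geq0$ for all finite families
$z_i\in\mathbb{C}$, $g_i\in G$. The group $G$ acts on $\PD(G)$ by
$(h\cdot\phi)(g)=\phi(h^{-1}gh)$. The fixed points are the \emph{characters},
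and the extreme points of the set of characters are said to be
\emph{indecomposable}. An invariant Borel probability measure $\nu$ on $\PD(G)$
is an \emph{invariant random positive definite function} or IRPDF, a notion
studied by Alekseev-Brugger \cite{ab}. Its character is
$\chi_\nu(g)=\int\phi(g)\,d\nu(\phi)$. The $\{0,1\}$-valued elements of $\PD(G)$
are the indicator functions of subgroups, and an IRPDF which concentrates on
these is an \emph{invariant random subgroup} or IRS.

Let $\alpha=(\alpha_i)_{i\in I}$ be positive reals with $\sum\alpha_i\leq1$ and
let $A\leqslant S_\alpha=\bigoplus_{i\in I}\{\pm1\}$. Independently give each
$n\in\N$ the color $i$ with probability $\alpha_i$, and otherwise leave it
uncolored. Consider the finitary permutations which fix the uncolored points,
preserve each color class, and have their vector of signs in $A$. The
distribution $\nu^A_\alpha$ of this subgroup is an ergodic IRS of $\Fin(\N)$.
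By \cite[Theorems 1.1 and 1.7]{th}, there are no others, and
\begin{equation}\label{E:thomas}
\chi_{\nu^A_\alpha}=\int_{\widehat{S_\alpha/A}}\chi^\sigma_\alpha\,d\sigma,
\end{equation}
where $\chi^\sigma_\alpha$ is the Thoma character with value
$\sum_i\sigma(i)^{k+1}\alpha_i^k$ on the $k$-cycles for $k\geq2$.

We will write the elements of $G_E$ as $g=\ug s$, where $\ug=(\gamma_n)$ and
$s\in\Fin(E)$. The copy of $\gamma\in\Gamma$ in the $n$th coordinate is
$\gamma^{(n)}$, so that $s\gamma^{(n)}s^{-1}=\gamma^{(s(n))}$. Let
$\supp(g)=\{n\mid s(n)\neq n\text{ or }\gamma_n\neq1\}$. We call $c=\ug s$ a
\emph{$k$-cycle} if $\supp(c)$ is a single $s$-orbit of size $k\geq1$. In this
case, we will always list $\supp(c)$ as $n_1,\dots,n_k$ with
$n_{j+1}=s^{-1}(n_j)$, and write $[c]=\gamma_{n_1}\cdots\gamma_{n_k}$. Every
$g\in G$ is uniquely a product of cycles with disjoint supports. A function
$\phi$ on $G$ is \emph{multiplicative} if $\phi(1)=1$ and
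$\phi(gh)=\phi(g)\phi(h)$ whenever $\supp(g)\cap\supp(h)=\emptyset$. Such a
function is determined by its values on cycles.

A \emph{$\Gamma$-space} is a standard Borel probability space $(X,\mu)$ with a
measure-preserving, not necessarily ergodic, action of $\Gamma$. Then $G$ acts
on $(X^\N,\mu^\N)$ by $(\ug s\cdot x)_n=\gamma_n\cdot x_{s^{-1}(n)}$, and this
action is ergodic by the Hewitt-Savage zero-one law.

If $D$ is a countable abelian group, written multiplicatively, then $\cL_D$ will
denote the set of pairs $(L,\lambda)$, where $L\leqslant\Gamma$ and
$\lambda:L\to D$ is a homomorphism. Identifying each pair with its graph in
$\Gamma\times D$, we regard $\cL_D$ as a standard Borel space on which $\Gamma$
acts by conjugation.

\begin{Def}\label{D:young}
A \emph{Young datum} $\y$ consists of:
\begin{enumerate}
\item[(a)] a countable abelian group $D$ and a countable (possibly empty) set $I$;
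\item[(b)] for each $i\in I$, a real $\alpha_i>0$, a pair
$(L_i,\lambda_i)\in\cL_D$ with $[\Gamma:L_i]<\infty$, and an element $d_i\in D$
with $d_i^2=1$;
\item[(c)] a $\Gamma$-invariant measure $\kappa$ on $\cL_D$ of total mass
$1-\sum_i\alpha_i\geq0$.
\end{enumerate}
It is \emph{reduced} if $D$ is generated by the $d_i$, the $\lambda_i(L_i)$, and
those $d$ such that $\kappa\{(L,\lambda)\mid d\in\lambda(L)\}>0$. Two data $\y$,
$\y'$ are \emph{isomorphic} if there are an isomorphism $\iota:D\to D'$ and a
bijection $i\mapsto i'$ from $I$ to $I'$ such that $\alpha'_{i'}=\alpha_i$,
$d'_{i'}=\iota(d_i)$, the pair $(L'_{i'},\lambda'_{i'})$ is conjugate to
$(L_i,\iota\lambda_i)$, and $(L,\lambda)\mapsto(L,\iota\lambda)$ sends $\kappa$
to $\kappa'$.
\end{Def}

Given $\y$, let $X_\y=\cL_D\sqcup\bigsqcup_i\Gamma/L_i$ be the $\Gamma$-space
whose measure is $\kappa$ on $\cL_D$ and is uniform of mass $\alpha_i$ on
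$\Gamma/L_i$. For $x\in X_\y^\N$, let $B_i=\{n\mid x_n\in\Gamma/L_i\}$ and
$B_*=\{n\mid x_n\in\cL_D\}$. Write $x_n=t_nL_i$ for $n\in B_i$; write
$x_n=(M_n,\eta_n)$ and set $t_n=1$ for $n\in B_*$. Conjugation by
$t=(t_n)\in\Gamma^\N$ is an automorphism of $G$, and we define
\begin{equation}\label{E:K}
K_x=\bigoplus_{i\in I}t\bigl(L_i\wr\Fin(B_i)\bigr)t^{-1}\ \oplus\
\bigoplus_{n\in B_*}M_n^{(n)}\ \leqslant G.
\end{equation}
Let $\zeta_x:K_x\to D$ be the homomorphism which is $\eta_n$ on $M_n^{(n)}$ and
is given on the $i$th summand by
\begin{equation}\label{E:zeta}
t(\ug s)t^{-1}\mapsto d_i^{\,e(s)}\prod_{n\in B_i}\lambda_i(\gamma_n),
\end{equation}
where $e(s)\in\{0,1\}$ is the parity of $s$. Neither $K_x$ nor $\zeta_x$ depends
on the choice of the $t_n$, and both are equivariant in $x$. Hence the
distribution $\nu_\y$ of $H_x=\ker\zeta_x$ is an ergodic IRS of $G$. Shrinking
$D$ makes $\y$ reduced without changing $\nu_\y$.

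\begin{Thm}\label{T:irs}
Every ergodic IRS of $\Gamma\wr\Fin(\N)$ is $\nu_\y$ for a reduced Young datum
$\y$, which is unique up to isomorphism.
\end{Thm}

For each $\sigma$ in the compact dual group $\widehat D$, let $\chi^\sigma_\y$
be the multiplicative function whose value on a $k$-cycle $c$ is
\begin{equation}\label{E:sigma}
\sum_{i\in I}\sigma(d_i)^{k+1}\Bigl(\frac{\alpha_i}{[\Gamma:L_i]}\Bigr)^{k}
\Ind_{L_i}^{\Gamma}(\sigma\lambda_i)([c])
+\delta_{k,1}\int_{\{(L,\lambda)\mid[c]\in L\}}\sigma(\lambda([c]))\,d\kappa.
\end{equation}

\begin{Thm}\label{T:char}
Each $\chi^\sigma_\y$ is an indecomposable character of $G$, and
\begin{equation}\label{E:haar}
\chi_{\nu_\y}=\int_{\widehat D}\chi^\sigma_\y\,d\sigma,
\end{equation}
where $d\sigma$ is the Haar probability measure. If $\y$ is reduced, then
$\chi_{\nu_\y}$ is indecomposable if and only if $D=1$.
\end{Thm}

\begin{Ex}
If $\Gamma=1$, then a reduced datum amounts to a sequence $\alpha$ and a
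quotient $D=S_\alpha/A$, and (\ref{E:haar}) becomes (\ref{E:thomas}). If
$\Gamma=\Z/2\Z$, then the data with $I=\emptyset$ already give a new family: the
group of linear relations satisfied by an i.i.d.\ sequence in a countable
$\mathbb{F}_2$-vector space. In general, every IRS of $\Gamma$ can serve as
$\kappa$, with $D=1$; so a parameter of this kind cannot be avoided.
\end{Ex}

\begin{Cor}\label{C:weyl}
Let $[G,G]\leqslant W\leqslant G$. Then the ergodic IRSs of $W$ are precisely
the distributions of the random subgroups $H_x\cap W$. Each $\chi^\sigma_\y|_W$
is indecomposable, and so the restriction of (\ref{E:haar}) decomposes the
corresponding character of $W$.
\end{Cor}

Taking $\Gamma=\Z/2\Z$, this covers the infinite Weyl groups of types $B$, $C$
and $D$. (For $W=\Alt(\N)$, the classification is in Levit-Lubotzky \cite{ll}.)

We will deduce these results from a classification of all ergodic IRPDFs. If $X$
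is a $\Gamma$-space, let $\cC(X)$ be the set of measurable $G$-equivariant maps
$x\mapsto\phi_x$ from $X^\N$ to $\PD(G)$, modulo null sets. It is a compact
metrizable convex subset of $L^\infty(X^\N)^G$ in the product of the weak$^*$
topologies. Let $\cE(X)$ be the set of $\psi\in\cC(X)$ such that $\psi_x$ is
multiplicative for a.e.\ $x$.

\begin{Def}\label{D:thoma}
A \emph{Thoma datum} $p$ over $X$ consists of:
\begin{enumerate}
\item[(a)] a unitary representation $\pi$ of $\Gamma$ on a separable (possibly
zero) Hilbert space $\cH$, and a self-adjoint unitary $J$ commuting with $\pi$;
\item[(b)] a measurable map $\rho$ from $X$ to the positive trace class
operators commuting with $J$, such that
$\rho(\gamma\cdot x)=\pi(\gamma)\rho(x)\pi(\gamma)^{-1}$ a.e.\ and
$\bar\rho=\int\rho\,d\mu$ is injective;
\item[(c)] a measurable equivariant map $x\mapsto\theta_x$ from $X$ to the
(unnormalized) positive definite functions on $\Gamma$, such that
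$\Tr\rho(x)+\theta_x(1)=1$ a.e.
\end{enumerate}
Two data are \emph{equivalent} if their maps $\theta$ agree a.e.\ and some
unitary intertwines their $\pi$, $J$ and almost all $\rho(x)$.
\end{Def}

For $x\in X^\N$, let $\psi^p_x$ be the multiplicative function whose value on a
$k$-cycle is
\begin{equation}\label{E:psi}
\psi^p_x(c)=\Tr\bigl(J^{k+1}\rho(x_{n_1})\pi(\gamma_{n_1})\cdots
\rho(x_{n_k})\pi(\gamma_{n_k})\bigr)+\delta_{k,1}\,\theta_{x_{n_1}}(\gamma_{n_1}).
\end{equation}
Since $\bar\rho$ commutes with $\pi$, the mean $\chi^p=\int\psi^p_x\,d\mu^\N$ is
the multiplicative function such that
\[
\chi^p(c)=\Tr\bigl(J^{k+1}\bar\rho^{\,k}\pi([c])\bigr)
+\delta_{k,1}\int\theta_x([c])\,d\mu.
\]

\begin{Thm}\label{T:simplex}
Let $X$ be a $\Gamma$-space.
\begin{enumerate}
\item[(i)] $\cE(X)$ is compact and is the set of extreme points of $\cC(X)$.
Each $\phi\in\cC(X)$ is the barycenter of a unique probability measure on
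$\cE(X)$.
\item[(ii)] The map $p\mapsto\psi^p$ is a bijection from the equivalence classes
of Thoma data over $X$ onto $\cE(X)$.
\end{enumerate}
\end{Thm}

When $X$ is a point, this is the known classification of the characters of $G$.
In particular, a character is indecomposable if and only if it is
multiplicative. For each probability measure $m$ on $\cE(X)$, let $\nu_{X,m}$ be
the distribution of $\phi_x=\int\psi^p_x\,dm(p)$, where $x$ has distribution
$\mu^\N$.

\begin{Thm}\label{T:irpdf}
\begin{enumerate}
\item[(i)] The ergodic IRPDFs of $\Gamma\wr\Fin(\N)$ are precisely the measures
$\nu_{X,m}$.
\item[(ii)] $\nu_{X,m}=\nu_{X',m'}$ if and only if there is a $\Gamma$-invariant
coupling $\tilde\mu$ of $\mu$ and $\mu'$ such that $m$ and $m'$ pull back to the
same measure on $\cE(X\times X',\tilde\mu)$.
\item[(iii)] Each $\chi^p$ is indecomposable and
$\chi_{\nu_{X,m}}=\int\chi^p\,dm(p)$.
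\end{enumerate}
\end{Thm}

\begin{Ex}
Let $\Gamma=1$, let $X$ be the space of rank one projections on $\mathbb{C}^2$
with its unitarily invariant measure, and let $J=1$, $\rho(x)=x$, $\theta=0$.
Then $\chi^p$ is the Thoma character with parameters $(1/2,1/2)$, which has type
$\mathrm{II}_1$. Almost surely, the values $\psi^p_x((i\,j))=\Tr(x_ix_j)$ on the
transpositions are distinct and nonzero. Thus $\psi^p_x$ has trivial stabilizer
but does not vanish off the identity. This gives a negative answer to the
question of \cite[Section 3]{ab} whether every IRPDF with a type
$\mathrm{II}_1$ character is supported on the stabilizers.
\end{Ex}

\begin{Remark}
By \cite[Corollary 1.9]{th}, every indecomposable character of $\Fin(\N)$ occurs
in the decomposition of the character of some ergodic IRS. This fails for
$\Gamma=\Alt(5)$. Indeed, the Thoma datum of $\chi^\sigma_\y$ over a point has
$\pi=\bigoplus_i\Ind_{L_i}^\Gamma(\sigma\lambda_i)$. The $3$-dimensional
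irreducible representations of $\Alt(5)$ are not of this form, and so Theorem
\ref{T:simplex}(ii) provides indecomposable characters which never occur.
\end{Remark}

Our proofs do not use the classifications of Thoma and Vershik, but they borrow
several ideas. Section \ref{S:simplex} proves Theorem \ref{T:simplex}(i) by a de
Finetti argument of the kind used by St{\o}rmer \cite{st}. Section
\ref{S:thoma} proves Theorem \ref{T:simplex}(ii) by Okounkov's method \cite{ok}
of asymptotic transpositions and antisymmetrization. The closest earlier result
to this step is the classification by Dudko-Nessonov \cite{dn2} of the
$\Fin(\N)$-central states on wreath products, which also involves a trace class
operator together with a representation; and the case of (\ref{E:psi}) where
$\Gamma=1$ and the $\rho(x)$ are orthogonal rank one projections goes back to
Vershik-Kerov \cite{vk}. Section \ref{S:irpdf} proves Theorem \ref{T:irpdf}. Its
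main point is that positivity excludes the higher order randomness which the
Aldous-Hoover theory \cite{ald,ka} allows. Analogous statements are the
Dovbysh-Sudakov theorem \cite{ds} and Austin's theorem \cite{au} on exchangeable
random measures. The results on IRSs are proved in Section \ref{S:irs}.

\section{The proof of Theorem \ref{T:simplex}(i)}\label{S:simplex}

In this section and the next, we fix a $\Gamma$-space $(X,\mu)$. For
$\phi\in\cC(X)$, we will write $\phi(g)$ for the function $x\mapsto\phi_x(g)$.
This function is invariant under $\Fin(\N\smallsetminus\supp(g))$. Hence, by the
Hewitt-Savage law, \emph{$\phi(g)$ depends only on the coordinates in
$\supp(g)$}.

Let $\cR$ be the $*$-algebra of finite sums $a=\sum_gF_g\,g$, where $g\in G$,
each $F_g\in L^\infty(X^\N)$ depends on finitely many coordinates, and
\emph{functions commute with group elements}. For $E\subseteq\N$, let $\cR_E$ be
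the subalgebra generated by $G_E$ and the functions in $\cR$ of the coordinates
in $E$. The group $G$ acts on $\cR$ by the automorphisms
$\beta_h(Fg)=(F\circ h^{-1})\,hgh^{-1}$. For $\phi\in\cC(X)$, set
\[
\phi[a]=\sum_gF_g\,\phi(g)\qquad\text{and}\qquad\hat\phi(a)=\int\phi[a]\,d\mu^\N.
\]
Then $\phi[a^*a]\geq0$, and $\hat\phi$ is a $\beta$-invariant state on $\cR$
which determines $\phi$. Since the coordinates are independent,
$\phi\in\cE(X)$ if and only if
\begin{equation}\label{E:mult}
\hat\phi(ab)=\hat\phi(a)\hat\phi(b)\qquad
\text{for all }a\in\cR_E,\ b\in\cR_{E'}\text{ with }E\cap E'=\emptyset.
\end{equation}
In particular, $\cE(X)$ is closed.

\begin{Lem}\label{L:extreme}
Every extreme point $\phi$ of $\cC(X)$ lies in $\cE(X)$.
\end{Lem}

\begin{proof}
Let $b=Fh+\bar Fh^{-1}\in\cR$ with $\|F\|_\infty<1/2$. Writing $F=|F|u$ with
$|u|=1$, we see that
\[
1\pm b=(1-2|F|)+|F|\,(1\pm uh)^*(1\pm uh)
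\]
is a sum of elements of the form $a^*a$. Given $g\in G$, choose $s\in\Fin(\N)$
such that $b'=\beta_s(b)\in\cR_{E'}$ for a finite set $E'$ disjoint from
$\supp(g)$, and let $\phi^b(g)$ be obtained from $\phi[gb']$ by integrating out
the coordinates in $E'$. By equivariance, this does not depend on $s$.

For any finitely many elements of $G$, we can use a single $E'$ which avoids all
their supports. It follows that $\phi^b$ is equivariant; and, since $\cR_{E'}$
commutes with these elements, that $\phi\pm\phi^b$ is a.e.\ positive definite.
Its value at the identity is the constant $1\pm\hat\phi(b)>0$. As $\phi$ is
extreme and is the average of $\phi+\phi^b$ and $\phi-\phi^b$, we obtain
$\phi^b=\hat\phi(b)\phi$. Thus (\ref{E:mult}) holds for the elements $b$ of the
above form, and those lying in $\cR_{E'}$ span $\cR_{E'}$.
\end{proof}

By Choquet's theorem, each point of a compact metrizable convex set is the
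barycenter of a probability measure on the extreme points. So each
$\phi\in\cC(X)$ is the barycenter of some $m$ on $\cE(X)$. If $a,b\in\cR$ and
$s$ moves $b$ off the coordinates used by $a$, then
$\hat\psi(a)\hat\psi(b)=\hat\psi(a\beta_s(b))$ for all $\psi\in\cE(X)$. Hence
the functions $\psi\mapsto\hat\psi(a)$ form a unital self-adjoint algebra which
separates the points of $\cE(X)$. Their integrals $\hat\phi(a)$ are determined
by $\phi$, and so $m$ is unique by the Stone-Weierstrass theorem. Finally, if
$\psi\in\cE(X)$, then its Choquet measure must be the point mass at $\psi$, and
so $\psi$ is extreme. This proves Theorem \ref{T:simplex}(i).

\begin{Remark}\label{R:borel}
Take increasing finite partitions which generate the Borel sets of $X^\N$. The
conditional expectations of $\psi$ on these partitions are continuous in $\psi$
and converge a.e. Hence we can choose the representatives $\psi_x$ to be jointly
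Borel in $(\psi,x)$. By Fubini's theorem, the barycenter of $m$ is then given
a.e.\ by $\phi_x=\int\psi_x\,dm(\psi)$.
\end{Remark}

\section{The proof of Theorem \ref{T:simplex}(ii)}\label{S:thoma}

In this section, we will first check that $p\mapsto\psi^p$ is well defined and
injective, and then prove that it is surjective.

\begin{Lem}\label{L:positive}
If $p$ is a Thoma datum, then $\psi^p\in\cE(X)$.
\end{Lem}

\begin{proof}
Equivariance is immediate from (\ref{E:psi}), so it is enough to show that
$\psi^p_x$ is positive definite on each $G_{\{0,\dots,N-1\}}$. For $n<N$, write
$\theta_{x_n}(\gamma)=\langle\pi_n(\gamma)\xi_n,\xi_n\rangle$ for a unitary
representation $\pi_n$ on a space $\cH_n$. Let
$\mathcal V=\cH\oplus\bigoplus_{n<N}\cH_n$ and
$\tilde\pi=\pi\oplus\bigoplus_n\pi_n$. Grade $\mathcal V$ so that its odd part
is $\ker(J+1)\subseteq\cH$. Then
$\tilde\rho_n=\rho(x_n)+\langle\,\cdot\,,\xi_n\rangle\xi_n$ is a positive
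operator of trace $1$ which preserves the grading.

Let $\Pi(\ug)=\bigotimes_n\tilde\pi(\gamma_n)$ on $\mathcal V^{\otimes N}$. Let
$\Pi(s)$ send a tensor $\bigotimes_nv_n$ of homogeneous vectors to
$\pm\bigotimes_nv_{s^{-1}(n)}$, the sign being the parity of the number of
inversions of $s$ among the odd factors. This defines a unitary representation
$\Pi$, and so $g\mapsto\Tr\bigl((\bigotimes_n\tilde\rho_n)\Pi(g)\bigr)$ is
positive definite. Computing in a homogeneous basis, the value at $\ug s$ is a
product over the $s$-orbits, where the orbit $n_1,\dots,n_k$ contributes the
trace of
$\tilde\rho_{n_1}\tilde\pi(\gamma_{n_1})\cdots\tilde\rho_{n_k}\tilde\pi(\gamma_{n_k})$
on the even part plus $(-1)^{k+1}$ times its trace on the odd part. The $\xi_n$
lie in distinct invariant summands, so they contribute only when $k=1$. Thus the
value is $\psi^p_x(\ug s)$.
\end{proof}

\begin{Lem}
If $\psi^p=\psi^{p'}$, then $p$ and $p'$ are equivalent.
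\end{Lem}

\begin{proof}
For $f\in L^\infty(X)$, let $a(f)=J\int f\rho\,d\mu$. Let $w$ be a
noncommutative polynomial in the $a(f)$ and $\pi(\gamma)$, each monomial of
which contains some $a(f)$, and let $w'$ be the same polynomial formed for $p'$.
Integrating (\ref{E:psi}) for $k\geq2$ against functions $\prod_jf_j(x_{n_j})$
gives
\[
\Tr(Ja(1)^rw)=\Tr(J'a'(1)^rw')\qquad(r\geq1).
\]
Since $\bar\rho$ is injective, $J$ is the sign of $a(1)$. The sign function on
$[-1,1]$ is a bounded pointwise limit of polynomials without constant term, and
hence $\Tr(w)=\Tr(w')$.

Applying this to powers, we see that if the polynomial is formally self-adjoint,
then $w$ and $w'$ have the same nonzero eigenvalues with the same
multiplicities. Therefore $w\mapsto w'$ extends to an isomorphism between two
nondegenerate $C^*$-algebras of compact operators. It preserves the rank of each
projection $e$, since this rank is the number of eigenvalues greater than $1/2$
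of any self-adjoint $w$ with $\|w-e\|<1/2$. Such an algebra is a direct sum of
algebras of all compact operators, each acting with a finite multiplicity
\cite[Section 1.4]{ar}, and these multiplicities are the ranks of the minimal
projections. So the isomorphism is implemented by a unitary. This unitary
intertwines the operators $a(1)$, $a(f)$ and $a(1)\pi(\gamma)$, and hence $J$,
$\rho$ and $\pi$. The case $k=1$ of (\ref{E:psi}) now gives $\theta=\theta'$.
\end{proof}

For the rest of this section, fix $\psi\in\cE(X)$. We let $\cR$ act on the GNS
space of $\hat\psi$, with cyclic vector $v$, and write
$\Phi(T)=\langle Tv,v\rangle$. Group elements act by unitaries and each function
$F$ acts with norm at most $\|F\|_\infty$. Since $\hat\psi$ is invariant, there
are unitaries $U_h$, $h\in G$, such that $U_hav=\beta_h(a)v$. For
$f\in L^\infty(X)$, let $f^{(j)}$ be the function $x\mapsto f(x_j)$.

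\begin{Lem}\label{L:A}
For $n\in\N$ and $f\in L^\infty(X)$, the strong limit
\[
A_n(f)=\lim_{|B|\to\infty}\frac1{|B|}\sum_{j\in B}f^{(j)}(n\,j)
\]
exists, where $B$ ranges over the finite subsets of $\N\smallsetminus\{n\}$.
Moreover:
\begin{enumerate}
\item[(a)] $\|A_n(f)\|\leq\|f\|_\infty$ and $A_n(f)^*=A_n(\bar f)$;
\item[(b)] $A_n(f)$ commutes with all functions, and with each $g$ such that
$n\notin\supp(g)$;
\item[(c)] $sA_n(f)s^{-1}=U_sA_n(f)U_s^{-1}=A_{s(n)}(f)$ for $s\in\Fin(\N)$;
\item[(d)] $\gamma^{(n)}A_n(f)(\gamma^{(n)})^{-1}=A_n(f\circ\gamma^{-1})$ for
$\gamma\in\Gamma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $a\in\cR_E$, where $E\ni n$ is finite. The vectors $f^{(j)}(n\,j)av$,
$j\notin E$, are permuted by the $U_s$ with $s\in\Fin(\N\smallsetminus E)$. So
they have a common norm and a common pairwise inner product. It follows that
their averages over $B$ and $B'$ are at squared distance $O(1/|B|+1/|B'|)$. As
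the averaged operators are uniformly bounded, the limit exists. Choosing $B$
disjoint from the relevant supports gives (a), (b) and (c). For (d), note that
if $j\notin E$, then $U_{\gamma^{(j)}}$ fixes $\cR_Ev$ pointwise and conjugates
$f^{(j)}(n\,j)$ to
$(\gamma^{(n)})^{-1}(f\circ\gamma^{-1})^{(j)}(n\,j)\gamma^{(n)}$. So these two
operators have the same matrix coefficients on $\cR_Ev$, and we can average over
$j$.
\end{proof}

Let $\cA_n$ be the von Neumann algebra generated by the $A_n(f)$ and the
$\gamma^{(n)}$. By (b), the algebras $\cA_n$ commute with each other. Write
$\cA=\cA_0$ and $A(f)=A_0(f)$. By (c), each $b\in\cA$ has copies
$b^{(n)}\in\cA_n$, with $b^{(0)}=b$, such that
$sb^{(n)}s^{-1}=U_sb^{(n)}U_s^{-1}=b^{(s(n))}$. For finite $E$, let $\cN_E$ be
the algebra generated by $\cR_E$ and the $\cA_n$ with $n\in E$. Define normal
functionals on $\cA$ by $\omega_f(b)=\Phi(f^{(0)}b)$, and let $\omega=\omega_1$.
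If $f\geq0$, then $\omega_f$ is positive.

\begin{Lem}\label{L:omega}
\begin{enumerate}
\item[(a)] The state $\omega$ is faithful.
\item[(b)] If $T\in\cN_E$, $T'\in\cN_{E'}$ and $E\cap E'=\emptyset$, then
$\Phi(TT')=\Phi(T)\Phi(T')$.
\item[(c)] If $n_1,\dots,n_k$ are distinct and $s=(n_1\,n_2)\cdots(n_1\,n_k)$,
so that $n_{j+1}=s^{-1}(n_j)$, then
\[
\Phi\Bigl(\prod_{j=1}^kf_j^{(n_j)}b_j^{(n_j)}\cdot s\Bigr)
=\omega_{f_1}\bigl(b_1A(f_2)b_2\cdots A(f_k)b_k\bigr).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The unitary $h^{-1}U_h$ commutes with $G$ and with $f^{(j)}$ for
$j\notin\supp(h)$, and hence with $\cA$. It sends $v$ to $h^{-1}v$. So if
$b\in\cA$ and $bv=0$, then $bFh^{-1}v=Fh^{-1}U_hbv=0$ for all $F$ and $h$, and
thus $b=0$.

(b) Choose disjoint infinite sets $\tilde E\supseteq E$ and
$\tilde E'\supseteq E'$. Then $T$ and $T'$ lie in the weak closures of
$\cR_{\tilde E}$ and $\cR_{\tilde E'}$ respectively. Apply (\ref{E:mult}) and
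pass to the limit in one variable at a time.

(c) Suppose that $T,T'\in\cN_E$, $n\in E$ and $j\notin E$. The $U_s$ with
$s\in\Fin(\N\smallsetminus E)$ commute with $T$, $T'$ and fix $v$. Hence
$\Phi(Tf^{(j)}(n\,j)T')$ does not depend on $j$, and so is equal to
$\Phi(TA_n(f)T')$. Now write
\[
\prod_{j}b_j^{(n_j)}\cdot s
=b_1^{(n_1)}(n_1\,n_2)\,b_2^{(n_1)}\cdots(n_1\,n_k)\,b_k^{(n_1)}
\]
and apply this observation to $n_2,\dots,n_k$ in turn.
\end{proof}

When $k=2$, the left side in (c) is symmetric in the two indices. Thus
\begin{equation}\label{E:swap}
\omega_{f_1}(b_1A(f_2)b_2)=\omega_{f_2}(b_2A(f_1)b_1).
\end{equation}
Let $A=A(1)$, a self-adjoint contraction. Then $\omega(bAb')=\omega(b'Ab)$. In
particular, $\omega(bA)=\omega(Ab)$; and so, by normality,
$\omega(bQ)=\omega(Qb)$ for every bounded Borel function $Q$ of $A$. Let $e_+$,
$e_-$, $e_0$ be the spectral projections of $A$ for $(0,1]$, $[-1,0)$, $\{0\}$.

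\begin{Lem}
The projections $e_+$, $e_-$, $e_0$ are central in $\cA$, and $A(f)e_0=0$ for
all $f$.
\end{Lem}

\begin{proof}
Let $b\in e_+\cA(1-e_+)$. Then $b^*Ab\geq0\geq bAb^*$, while
$\omega(b^*Ab)=\omega(bAb^*)$. By faithfulness, $b^*Ab=0$, and so $b=e_+b=0$.
Hence $e_+$ is central, and the same argument applies to $e_-$. By
(\ref{E:swap}), $\omega(A(f)e_0A(f)^*)=\omega_f(e_0A(f)^*A)=0$, and so
$A(f)e_0=0$.
\end{proof}

Let $\cM=\cA(1-e_0)$ and $J=e_+-e_-$. For $n\geq1$, let $q_n$ be the spectral
projection of $|A|$ for $[1/n,1]$ and let $Q_n=|A|^{-1}q_n$. Thus $JAQ_n=q_n$
and $q_n\uparrow1-e_0$.

\begin{Lem}\label{L:trace}
There is a faithful normal representation of $\cM$ on a separable Hilbert space
$\cH$ such that each $q_n$ has finite rank and $\Tr(q_nb)=\omega(Q_nb)$ for all
$b\in\cM$.
\end{Lem}

\begin{proof}
The positive functionals $b\mapsto\omega(Q_nb)=\omega(Q_n^{1/2}bQ_n^{1/2})$
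increase with $n$. Their supremum $\tau$ is a faithful normal weight on $\cM$
with $\tau(q_nbq_n)=\omega(Q_nb)$. In particular, $\tau(q_n)<\infty$. Since $J$
is central, (\ref{E:swap}) gives
\[
\omega(Q_nb^*q_rb)=\omega(Q_nb^*\,A\,JQ_rb)=\omega(JQ_rb\,A\,Q_nb^*)
=\omega(Q_rbq_nb^*).
\]
Taking the supremum over $n$ and $r$, we obtain $\tau(b^*b)=\tau(bb^*)$. So
$\tau$ is a semifinite trace.

We claim that if $\varepsilon=\pm1$ and $q\leq q_ne_\varepsilon$ is a projection
in $\cM$, then $z=\tau(q)$ is an integer. Let $b=Q_n^{1/2}qQ_n^{1/2}\geq0$. Then
$bAb=\varepsilon b$ and $\omega(b)=z$. For $s\in\Sym(N)$, let $\cyc(s)$ be the
number of $s$-orbits on $\{0,\dots,N-1\}$. By Lemma \ref{L:omega}(b) and (c),
\[
\Phi(b^{(0)}\cdots b^{(N-1)}s)=\varepsilon^{N-\cyc(s)}z^{\cyc(s)}.
\]
The positive operator $b^{(0)}\cdots b^{(N-1)}$ commutes with $\Sym(N)$, and
hence with the projection $\frac1{N!}\sum_s(-\varepsilon)^{N-\cyc(s)}s$.
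Therefore, for every $N$,
\[
0\leq\sum_{s\in\Sym(N)}(-1)^{N-\cyc(s)}z^{\cyc(s)}=z(z-1)\cdots(z-N+1).
\]
If $z$ were not an integer, then this would fail for $N=\lceil z\rceil+1$.

It follows that each nonzero projection below $q_n$ has trace at least $1$, and
so $q_n\cM q_n$ is finite dimensional. Hence the identity of $\cM$ is a
countable sum of minimal projections, each of positive integer trace. Thus
$\cM\cong\bigoplus_lB(\mathcal K_l)$, and $\tau$ is a positive integer multiple
$r_l\Tr$ of the usual trace on the $l$th summand. Take
$\cH=\bigoplus_l\mathcal K_l^{\oplus r_l}$, on which $\tau=\Tr$.
\end{proof}

We can now construct the Thoma datum. Regard $\cM$ as acting on $\cH$, and let
$\pi(\gamma)=\gamma^{(0)}(1-e_0)$ and $\rho[f]=JA(f)$. For $b\in\cM$, equation
(\ref{E:swap}) gives
\[
\omega_f(bq_n)=\omega_f(b\,A\,JQ_n)=\omega(JQ_nA(f)b)=\Tr(q_n\rho[f]b).
\]
Suppose that $f\geq0$. Letting $b$ range over the positive elements of
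$q_n\cM q_n$, we see that $q_n\rho[f]q_n\geq0$, and that its trace is at most
$\int f\,d\mu$. Letting $n\to\infty$, we see that $\rho[f]$ is positive, that
$\Tr\rho[f]\leq\int f\,d\mu$, and that
\begin{equation}\label{E:density}
\omega_f(b)=\Tr(\rho[f]b)\qquad(b\in\cM).
\end{equation}
By linearity, (\ref{E:density}) holds for all $f$, and $f\mapsto\rho[f]$ extends
to a bounded map from $L^1(X)$ to the trace class. The trace class is a
separable dual space, and every bounded map from $L^1(X)$ to such a space is
given by integration against a bounded measurable function
\cite[Chapter III]{du}. Thus $\rho[f]=\int f\rho\,d\mu$, where a.e.\ $\rho(x)$
is positive and commutes with $J$. By Lemma \ref{L:A}(d), $\rho$ is equivariant;
and $\bar\rho=|A|$ is injective on $\cH$. Define
\[
\theta_{x_0}(\gamma)=\psi_x(\gamma^{(0)})-\Tr(\rho(x_0)\pi(\gamma)).
\]
This is equivariant and correctly normalized. It is a.e.\ positive definite,
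because $\int f(x)\theta_x(\gamma)\,d\mu=\omega_f(\gamma^{(0)}e_0)$ is a positive
definite function of $\gamma$ whenever $f\geq0$.

Thus we have a Thoma datum $p$, and $\psi$ agrees with $\psi^p$ on the
$1$-cycles. If $c$ is a $k$-cycle with $k\geq2$, then Lemma \ref{L:omega}(c) and
(\ref{E:density}) give
\[
\int\prod_jf_j(x_{n_j})\,\psi_x(c)\,d\mu^\N
=\Tr\bigl(J^{k-1}\rho[f_1]\pi(\gamma_{n_1})\cdots\rho[f_k]\pi(\gamma_{n_k})\bigr)
\]
for all $f_1,\dots,f_k$. Hence $\psi(c)=\psi^p(c)$. Since both maps are
multiplicative, $\psi=\psi^p$, and Theorem \ref{T:simplex} is proved.

\section{The ergodic invariant random positive definite functions of $G$}
\label{S:irpdf}

In this section, we will prove Theorem \ref{T:irpdf}. Each $\nu_{X,m}$ is a
factor of an ergodic action and so is an ergodic IRPDF. For the converse, we
will follow Aldous \cite{ald} in conditioning on an infinite set of extra
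indices.

Let $\nu$ be an IRPDF of $G$. Using a bijection between $\N$ and $\Z$, transfer
$\nu$ to a probability measure $\mathbb P$ on $\PD(G_\Z)$. Each injection
$u:\Z\to\Z$ induces an embedding $u_*:G_\Z\to G_\Z$. On each finite set, $u$
agrees with a finitary permutation, and so $\phi\mapsto\phi\circ u_*$ preserves
$\mathbb P$. For the same reason, $\phi|_G$ has distribution $\nu$. For
$E\subseteq\Z$, let $\cF(E)$ be the completed $\sigma$-algebra generated by the
random variables $\phi(g)$, $g\in G_E$. We will abbreviate $E\cup\{i\}$ to
$E+i$.

\begin{Lem}\label{L:contract}
Suppose that $E_1\cap E_2$ is infinite and that $B$ is a finite set disjoint
from $E_1\cup E_2$. If $Y\in L^2(\cF(\Z\smallsetminus B))$, then
\[
\EE[\,Y\mid\cF(E_1\cup B)\vee\cF(E_2\cup B)\,]
=\EE[\,Y\mid\cF(E_1)\vee\cF(E_2)\,].
\]
\end{Lem}

\begin{proof}
By density, we can suppose that $Y$ is $\cF(E_0)$-measurable for a finite set
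$E_0$ disjoint from $B$. Choose an injection $u$ which maps
$(E_1\cap E_2)\cup B$ onto $E_1\cap E_2$, is the identity elsewhere, and fixes
$E_0$ pointwise. The corresponding measure-preserving map fixes $Y$ and pulls
back $\cF(E_l\cup B)$ to $\cF(E_l)$ for $l=1,2$. So the two conditional
expectations have the same $L^2$-norm. Since one of the $\sigma$-algebras
contains the other, the conditional expectations are equal.
\end{proof}

The next lemma is where positive definiteness enters.

\begin{Lem}\label{L:first}
If $E\subseteq\Z$ is infinite and co-infinite and $i,j\notin E$ are distinct,
then
\[
\cF(E+i+j)=\cF(E+i)\vee\cF(E+j).
\]
\end{Lem}

\begin{proof}
Let $g=\ug s\in G_{E+i+j}$ and let
\[
\epsilon=\phi(g)-\EE[\,\phi(g)\mid\cF(E+i)\vee\cF(E+j)\,].
\]
We must show that $\epsilon=0$. Choose distinct $b_1,\dots,b_N\notin E+i+j$. Let
$g_r=(j\,b_r)g(j\,b_r)$, and define $\epsilon_r$ in the same way as $\epsilon$,
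with $g_r$, $b_r$ in place of $g$, $j$. Then
$\EE[\bar\epsilon_r\phi(g_r)]=\|\epsilon_r\|_2^2=\|\epsilon\|_2^2$. Positive
definiteness gives
$|\sum_rz_r\phi(g_r)|^2\leq\sum_{r,t}z_r\bar z_t\phi(g_t^{-1}g_r)$, and hence
\begin{equation}\label{E:cs}
N^2\|\epsilon\|_2^4\leq\EE\Bigl|\sum_r\bar\epsilon_r\phi(g_r)\Bigr|^2
\leq\sum_{r,t}\EE\bigl[\bar\epsilon_r\epsilon_t\,\phi(g_t^{-1}g_r)\bigr].
\end{equation}
For $r\neq t$, let $\mathcal G_{r,t}=\cF(E+i+b_t)\vee\cF(E+b_r+b_t)$. Then
$\epsilon_t$ is $\mathcal G_{r,t}$-measurable, and Lemma \ref{L:contract} with
$B=\{b_t\}$ shows that $\EE[\epsilon_r\mid\mathcal G_{r,t}]=0$. So it is enough
to prove that
\begin{equation}\label{E:meas}
\phi(g_t^{-1}g_r)\text{ is }\mathcal G_{r,t}\text{-measurable whenever }r\neq t.
\end{equation}
Indeed, the right side of (\ref{E:cs}) is then $N\|\epsilon\|_2^2$, and we can
let $N\to\infty$.

Let $w=(b_r\,b_t)$ and let $s_r$ be the permutation part of $g_r$. Since
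$g_t=wg_rw$, we have $g_t^{-1}g_r=w\,(g_r^{-1}wg_r)$, and so
\[
\supp(g_t^{-1}g_r)\subseteq\{b_r,\ b_t,\ s_r^{-1}(b_r)\}.
\]
First suppose that $s(i)\neq j$. Then $s_r^{-1}(b_r)\neq i$, so
$g_t^{-1}g_r\in G_{E+b_r+b_t}$ and (\ref{E:meas}) holds. By the symmetry between
$i$ and $j$, we have now shown, for all $E$, $i$, $j$, that $\epsilon=0$ unless
$s$ interchanges $i$ and $j$.

Next suppose that $s$ interchanges $i$ and $j$. Then the permutation part of
$g_t^{-1}g_r$ is the $3$-cycle $(b_r\,b_t)(i\,b_t)$, which does not interchange
$i$ and $b_r$. Applying the first case to the set $E+b_t$ and the pair $i$,
$b_r$, we again obtain (\ref{E:meas}).
\end{proof}

Now suppose that $\nu$ is ergodic, and let $P=\Z\smallsetminus\N$. By Lemma
\ref{L:first} and induction, $\cF(P\cup E)=\bigvee_{n\in E}\cF(P+n)$ for each
finite nonempty $E\subseteq\N$. Let $X=\PD(G_{P+0})$, with $\Gamma$ acting by
conjugation in the coordinate $0$. Let $x_n\in X$ be the restriction of $\phi$
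to $G_{P+n}$, with $n$ relabeled as $0$. The map $\phi\mapsto x=(x_n)_{n\in\N}$
is $G$-equivariant, and $\phi|_G$ is measurable with respect to $x$. So there is
a Borel map $\Psi:X^\N\to\PD(G)$ such that $\phi|_G=\Psi(x)$ almost surely, and
$\Psi$ is equivariant a.e.\ for the distribution of $x$.

Let $y=\phi|_{G_P}$. Lemma \ref{L:contract}, with $E_1=E_2=P$ and
$B=\{0,\dots,n-1\}$, shows that the $x_n$ are conditionally independent given
$y$. The action of $G$ preserves $\mathbb P$ and fixes $y$. Hence the $x_n$ have
a common conditional distribution $\mu_y$, which is almost surely
$\Gamma$-invariant. For a.e.\ $y$, we therefore have $\Psi\in\cC(X,\mu_y)$; and
$\nu$ is the average of the invariant measures $\Psi_*\mu_y^\N$. By ergodicity,
$\nu=\Psi_*\mu_y^\N$ for a.e.\ $y$. Fixing such a $y$ and applying Theorem
\ref{T:simplex}, we obtain Theorem \ref{T:irpdf}(i).

To prove (ii), let $\phi\in\cC(X)$ and $\phi'\in\cC(X')$ be the barycenters of
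$m$ and $m'$. By Theorem \ref{T:simplex}(i), the stated condition on $\tilde\mu$
is equivalent to
\begin{equation}\label{E:join}
\phi_x=\phi'_{x'}\qquad\text{for }\tilde\mu^\N\text{-a.e. }(x,x'),
\end{equation}
which clearly implies that $\nu_{X,m}=\nu_{X',m'}$. Conversely, if these IRPDFs
are equal, let $\Lambda$ be the relatively independent joining of $X^\N$ and
$(X')^\N$ over $\PD(G)$. This is a $G$-invariant measure on $(X\times X')^\N$
for which $\phi_x=\phi'_{x'}$ a.e. By de Finetti's theorem, $\Lambda$ is a
mixture of product measures $\tilde\mu^\N$, where $\tilde\mu$ is the limiting
empirical distribution of the sequence. This limit is unchanged by the action of
$G$, and so almost every $\tilde\mu^\N$ is $G$-invariant; that is, $\tilde\mu$
is $\Gamma$-invariant. By the law of large numbers, almost every $\tilde\mu$ has
marginals $\mu$ and $\mu'$. Almost every $\tilde\mu$ also satisfies
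(\ref{E:join}), and so (ii) holds.

Finally, each $\chi^p$ is a multiplicative character, and so is indecomposable
by Theorem \ref{T:simplex}(i) for the one point space. The formula in (iii)
follows from Fubini's theorem. This completes the proof of Theorem
\ref{T:irpdf}.

\section{The ergodic invariant random subgroups of $G$}\label{S:irs}

In this section, we will prove Theorem \ref{T:irs}, Theorem \ref{T:char} and
Corollary \ref{C:weyl}. Let $\nu$ be an ergodic IRS of $G$. By Theorem
\ref{T:irpdf}, there are $X$ and $m$ such that $\nu$ is the distribution of a
random subgroup $H_x$ with
\[
1_{H_x}=\int_{\cE(X)}\psi_x\,dm(\psi)\qquad\text{for a.e. }x\in X^\N.
\]
Using Remark \ref{R:borel}, let $w_x(g)\in L^2(m)$ be the function
$\psi\mapsto\psi_x(g)$. Let $\mathbb U\subseteq L^2(m)$ be the abelian group of
functions of modulus $1$, and define
\[
K_x=\{\,g\in G\mid w_x(g)\in\mathbb U\,\},\qquad\zeta_x=w_x|_{K_x}.
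\]
For any $\phi\in\PD(G)$, the set $\{g\mid|\phi(g)|=1\}$ is a subgroup on which
$\phi$ is a homomorphism. Hence, for a.e.\ $x$, the set $K_x$ is a subgroup and
$\zeta_x:K_x\to\mathbb U$ is a homomorphism. Its kernel is $H_x$, because
$\int\psi_x(g)\,dm=1$ exactly when $w_x(g)=1$. Both $K_x$ and $\zeta_x$ are
equivariant in $x$. If $g$ and $h$ have disjoint supports, then
$w_x(gh)=w_x(g)w_x(h)$, and so $gh\in K_x$ if and only if $g,h\in K_x$. Thus
$x\mapsto1_{K_x}$ belongs to $\cE(X)$.

\begin{Lem}\label{L:countable}
There is a countable subgroup $D\leqslant\mathbb U$ such that
$\zeta_x(K_x)\subseteq D$ for a.e.\ $x$.
\end{Lem}

\begin{proof}
Let $g\in G$, and let $g'$ be a conjugate of $g$ whose support is disjoint from
$\supp(g)$. Then $w_x(g)$ and $w_x(g')$ are independent and identically
distributed, and
\[
\langle w_x(g),w_x(g')\rangle=\int\psi_x(g(g')^{-1})\,dm\in\{0,1\}.
\]
So if both lie in $\mathbb U$, then they are either equal or at distance
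$\sqrt2$. Partition the separable space $\mathbb U$ into countably many Borel
sets of diameter at most $1$. Two independent samples which fall in the same
piece are almost surely equal. Hence the distribution of $w_x(g)$ is
concentrated on at most one point of each piece. Let $D$ be generated by these
points, as $g$ ranges over $G$.
\end{proof}

\begin{Lem}\label{L:K}
There are finite index subgroups $L_i\leqslant\Gamma$, a $\Gamma$-invariant
partition $X=X_*\sqcup\bigsqcup_{i\in I}X_i$ with $\alpha_i=\mu(X_i)>0$, and
equivariant maps from $X_i$ to $\Gamma/L_i$ and from $X_*$ to the subgroups of
$\Gamma$, such that $K_x$ is a.e.\ given by (\ref{E:K}).
\end{Lem}

\begin{proof}
By Theorem \ref{T:simplex}(ii), $1_{K_x}=\psi^p_x$ for a Thoma datum $p$. Let
$Y$ be the support of the measure $\rho_*\mu$ in the trace class. By
(\ref{E:psi}) and continuity, for all $y,y'\in Y$, we have
\[
\Tr(y^3)\in\{0,1\}\qquad\text{and}\qquad\Tr(Jyy')\in\{0,1\}.
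\]
Since $y\geq0$ and $\Tr y\leq1$, the first condition shows that each nonzero
$y\in Y$ is a rank one projection. The second shows that $Jy=y$, and then that
distinct elements of $Y$ are orthogonal. So $Y$ is countable and discrete, and
each of its points has positive measure. The action of $\Gamma$ preserves this
measure and hence has finite orbits. Let the orbits on $Y\smallsetminus\{0\}$ be
$\Gamma/L_i$ for $i\in I$, let $X_i$ be their preimages under $\rho$, and let
$X_*=\rho^{-1}(0)$.

On $X_i$, we have $\theta=0$. So if a cycle $c$ has all $x_{n_j}\notin X_*$,
then (\ref{E:psi}) is nonzero exactly when
$\gamma_{n_j}\cdot\rho(x_{n_{j+1}})=\rho(x_{n_j})$ for all $j$ modulo $k$. This
says that $c$ lies in one of the groups $t(L_i\wr\Fin(B_i))t^{-1}$. If some
$x_{n_j}\in X_*$, then (\ref{E:psi}) vanishes unless $k=1$. On $X_*$, the
function $\theta$ is $\{0,1\}$-valued, and so is the indicator function of a
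subgroup of $\Gamma$. Since $1_{K_x}$ is multiplicative, the result follows.
\end{proof}

Almost surely, each $B_i$ is infinite. In $L_i\wr\Fin(B_i)$, the coordinate
copies of each element of $L_i$ are conjugate, as are all the transpositions.
Since $D$ is abelian, $\zeta_x$ is therefore given on the $i$th summand of $K_x$
by (\ref{E:zeta}), for a unique homomorphism $\lambda_{i,x}:L_i\to D$ and a
unique $d_{i,x}\in D$ with $d_{i,x}^2=1$. These are $\Fin(\N)$-invariant
functions of $x$, and so are a.e.\ equal to constants $\lambda_i$ and $d_i$. If
$x_n\in X_*$, then the restriction of $\zeta_x$ to $K_x\cap\Gamma^{(n)}$ is an
element of $\cL_D$ which depends only on $x_n$. This defines an equivariant map
$X_*\to\cL_D$, which is the same for every $n$. Let $\kappa$ be the image of
$\mu|_{X_*}$.

We now have a Young datum $\y$ and a measure-preserving equivariant map
$X\to X_\y$ under which $K_x$ and $\zeta_x$ are the objects defined in Section
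\ref{S:intro}. Thus $\nu=\nu_\y$, and we can take $\y$ to be reduced. It is
clear that isomorphic data define the same IRS. So the following lemma completes
the proof of Theorem \ref{T:irs}.

\begin{Lem}\label{L:unique}
If $\y$ is reduced, then almost surely $\zeta_x(K_x)=D$. If $\y$ and $\y'$ are
reduced and $\nu_\y=\nu_{\y'}$, then $\y$ and $\y'$ are isomorphic.
\end{Lem}

\begin{proof}
Suppose that $c$ is a cycle, $d\in D$, and the event that $c\in K_x$ and
$\zeta_x(c)=d$ has positive probability. The corresponding events for disjointly
supported conjugates of $c$ are independent and equally likely, so infinitely
many of them almost surely occur. Since $\y$ is reduced, these values $d$
generate $D$, which proves the first statement. It also follows that, almost
surely, for every cycle $c\in K_x$ there is a disjoint cycle $c'$ with
$c(c')^{-1}\in H_x$. Hence $K_x$ is the group generated by the cycles of the
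elements of $H_x$.

If $\nu_\y=\nu_{\y'}$, then (\ref{E:join}) provides a coupling $\tilde\mu$ such
that $H_x=H'_{x'}$ for $\tilde\mu^\N$-a.e.\ $(x,x')$. Thus $K_x=K'_{x'}$, and
$\zeta'_{x'}=\iota\zeta_x$ for a unique isomorphism $\iota:D\to D'$. The sets
$B_i$ are the nontrivial orbits of $K_x$ on $\N$, so there is also a unique
bijection $i\mapsto i'$ such that $B_i=B'_{i'}$. Both $\iota$ and this bijection
are invariant functions of $(x,x')$, and hence are constant. Comparing the
probabilities that $0\in B_i$ and $0\in B'_{i'}$ gives $\alpha'_{i'}=\alpha_i$.
The restriction of $\zeta_x$ to $K_x\cap\Gamma^{(0)}$ is a conjugate of
$(L_i,\lambda_i)$ if $0\in B_i$, and is $x_0$ if $0\in B_*$. This gives the
required conditions on the pairs $(L_i,\lambda_i)$ and on $\kappa$. Finally,
$d_i=\zeta_x(c)$ for every $2$-cycle $c\in K_x$ which is supported in $B_i$ and
has $[c]=1$. Hence $d'_{i'}=\iota(d_i)$.
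\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
For $\sigma\in\widehat D$, let $\psi^\sigma_x$ be equal to $\sigma\zeta_x$ on
$K_x$ and to $0$ elsewhere. Then $\psi^\sigma\in\cE(X_\y)$, and the
orthogonality relations give
$1_{H_x}=\int_{\widehat D}\psi^\sigma_x\,d\sigma$.

Let $c$ be a $k$-cycle. The configurations in $(\Gamma/L_i)^k$ for which
$c\in K_x$ correspond, via $x_{n_1}=t_{n_1}L_i$, to the cosets fixed by $[c]$.
Each has probability $(\alpha_i/[\Gamma:L_i])^k$, and for each of them
$\zeta_x(c)=d_i^{k+1}\lambda_i(t_{n_1}^{-1}[c]t_{n_1})$. If $k=1$, then we must
add the contribution of $\cL_D$. So the mean of $\psi^\sigma_x(c)$ is
(\ref{E:sigma}), and the mean of $\psi^\sigma_x$ is $\chi^\sigma_\y$. By Theorem
\ref{T:irpdf}(iii), $\chi^\sigma_\y$ is indecomposable; and (\ref{E:haar})
follows from Fubini's theorem.

The map $\sigma\mapsto\chi^\sigma_\y$ is continuous and Haar measure has full
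support. So, by the uniqueness in Theorem \ref{T:simplex}(i), $\chi_{\nu_\y}$ is
indecomposable if and only if $\chi^\sigma_\y=\chi^1_\y$ for all $\sigma$. Since
$\chi^1_\y(g)$ is the probability that $g\in K_x$, this holds if and only if
each $\sigma\zeta_x$ is almost surely trivial. If $\y$ is reduced, then by Lemma
\ref{L:unique}, this means that $D=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:weyl}]
Given $h\in G$ and a finite subset of $W$, let $h'$ be a conjugate of $h$ whose
support avoids the supports of the elements of this subset. Then
$h(h')^{-1}\in W$ conjugates these elements in the same way as $h$. It follows
that every IRS and every character of $W$ is $G$-invariant. Thus the IRSs of $W$
are the IRSs of $G$ which concentrate on subgroups of $W$. The extreme points of
this set are the $G$-ergodic ones, and so the first statement follows from
Theorem \ref{T:irs}.

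Let $\chi=\chi^\sigma_\y$, and suppose that $\chi|_W=r\chi_1+(1-r)\chi_2$, where
$0<r<1$ and $\chi_1$, $\chi_2$ are characters of $W$. Extend $\chi_1$ and
$\chi_2$ by zero to characters of $G$. Then
\[
r\chi_1+(1-r)\chi_2=\chi1_W=\int_{\widehat{G/W}}\eta\chi\,d\eta,
\]
and each $\eta\chi$ is a multiplicative character. By the uniqueness in Theorem
\ref{T:simplex}(i), the measures representing $\chi_1$ and $\chi_2$ concentrate
on the characters $\eta\chi$. These all restrict to $\chi|_W$, and hence
$\chi_1=\chi_2$.
\end{proof}

\end{document}
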